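\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}

\title[Infinite sequences of flops]{Infinite sequences of flops on holomorphic symplectic fourfolds and varieties of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The nef cone of a projective K3 surface is a chamber for the reflections in $(-2)$-classes. Up to finite groups, the automorphisms of the surface are the symmetries of this chamber, so the Picard lattice decides whether they are finite in number. Nikulin and Vinberg showed that in rank at least three this happens for exactly $118$ lattices \cite{Nik81,Nik84,Vin}.

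Now let $F$ be a projective fourfold of $K3^{[2]}$-type, that is, a deformation of the Hilbert square of a K3 surface. The variety of lines on a smooth cubic fourfold $X$ is an example. The $(-2)$-classes now bound the moving cone. A second family of walls, orthogonal to the $(-10)$-classes, divides it into the nef cones of the minimal models of $F$, and crossing such a wall is a Mukai flop. We count a minimal model together with its birational map to $F$. There may then be infinitely many, although they fall into finitely many isomorphism classes \cite{MY}.

Hassett and Tschinkel \cite[Theorem 7.4]{HT} exhibited this behavior when $X$ contains a smooth cubic scroll $T$ and the lattice
$$A(X)=H^4(X,\bZ)\cap H^{2,2}(X)$$
is generated by $T$ and the square $h^2$ of the hyperplane class. They constructed an infinite sequence of Mukai flops, which a birational automorphism of $F$ shifts into itself. We drop both hypotheses and decide, for every smooth cubic fourfold, whether such a sequence exists. More precisely, we
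\begin{itemize}
\item show that for every $X$ in the divisor $\cC_{12}$, which contains the cubics with a scroll, some birational automorphism of $F$ has no nonzero power that is regular on a minimal model. The only exceptions are the cubics with an Eckardt point and $A(X)$ of rank seven (Theorem~\ref{theo:twelve});
\item list all $X$ for which $\Bir(F)$ is finite. When $A(X)$ has rank at least three, there are just five possibilities for $A(X)$ (Theorem~\ref{theo:finite});
\item prove that a fourfold of $K3^{[2]}$-type with one flop and infinite $\Bir(F)$ has an infinite periodic sequence of flops, unless its Picard lattice is $U(11)\oplus\langle-2\rangle$ or $U(20)\oplus\langle-2\rangle$. In these two cases it has exactly two minimal models (Theorem~\ref{theo:fourfolds}).
\end{itemize}
Neither exceptional lattice occurs for a variety of lines. The resulting criterion in terms of $A(X)$ is Theorem~\ref{theo:main}.

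Brooke, Frei, Marquand and Qin \cite{BFMQ} corrected the number of isomorphism classes of models given in \cite{HT}, and analyzed two families of cubics with $A(X)$ of rank three. Further families appear in \cite{BFM,BM}. We do not count isomorphism classes here. Finiteness of $\Bir(F)$ in Picard rank two is due to Oguiso \cite{Ogu}, and its behavior in families is studied in \cite{DORV,ASV}. In particular, Amerik, Soldatenkov and Verbitsky \cite{ASV} show that the fourfolds of Picard rank at least three with finite $\Bir(F)$ lie in a proper closed subset of moduli. Theorem~\ref{theo:finite} identifies these fourfolds among varieties of lines.

Our treatment of the third item borrows two ideas of Nikulin \cite{Nik99,Nik14}: the sublattice of classes with finite orbit, and the choice of a face of the chamber farthest from a given subspace. He proved that in each rank $\ge3$ this sublattice is nonzero for only finitely many lattices. He also found the example $U(11)\oplus\langle-2\rangle$, with its distinguished vector of square $-10$ \cite{Nik99}. See \cite{BKM} for lattices with virtually abelian symmetry group. We use no classification of lattices with infinite symmetry group beyond (N2) below.

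Section~\ref{sect:cones} collects the results we quote. Sections~\ref{sect:twelve} and \ref{sect:finite} concern cubic fourfolds. Sections~\ref{sect:orbits} and \ref{sect:three} determine when all flopping walls have finite orbits, in Picard rank at least four and in rank three respectively. Section~\ref{sect:flops} draws the conclusions.

We work over the complex numbers.

\section{Cones of divisors and Picard lattices}
\label{sect:cones}

Root lattices are negative definite, $U$ is the hyperbolic plane, and $I_{1,m}$ is the odd unimodular lattice of signature $(1,m)$. We write $N(k)$ for $N$ with its form multiplied by $k$. On negative semidefinite spaces we put $|x|^2=-x^2$.

Let $F$ be projective of $K3^{[2]}$-type. Let $L=\Pic(F)$, with the Beauville--Bogomolov form $x\cdot y$, and let $\ell$ be its rank. A \emph{root} is a vector of square $-2$ in $L$, and $W$ is the group generated by the reflections in roots. A \emph{$(-10)$-class} is a vector $\rho\in L$ with $\rho^2=-10$ and $\rho\cdot H^2(F,\bZ)=2\bZ$. The discriminant group of $H^2(F,\bZ)$ has order two. Hence the $(-10)$-classes, if there are any, are all the vectors of square $-10$ in one coset of $2L$, and $W$ permutes them.

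Let $P$ be the closed moving cone and $G$ its stabilizer in $\mathrm{O}(L)$. We use the following facts.
\begin{itemize}
\item[(T1)] $P$ is a fundamental chamber for $W$. The walls $\rho^\perp$ of the $(-10)$-classes divide $P$ into the nef cones of the minimal models. Adjacent models differ by a Mukai flop along finitely many planes \cite{Mar,BHT,Mon,WW}; see \cite[Theorem 5.1]{DM}.
\item[(T2)] A Hodge isometry of $H^2(F,\bZ)$ that preserves $P$ and the orientation of positive three-spaces comes from $\Bir(F)$. The map $\Bir(F)\to G$ has finite kernel and image of finite index \cite[\S\S 6, 9]{Mar}.
\item[(T3)] $\Bir(F)$ acts on the cone generated by $P\cap L$ with a rational polyhedral fundamental domain \cite[Theorem 6.25]{Mar}.
\end{itemize}
Moving a wall by $W$, we see that $F$ admits a flop exactly when $L$ contains a $(-10)$-class.

A \emph{cusp} is a primitive isotropic vector $e\in L$. Define $\dv e>0$ by $e\cdot L=(\dv e)\bZ$, and put $N_e=e^\perp/\bZ e$. Then
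\begin{equation}\label{eq:det}
|\det L|=(\dv e)^2\,|\det N_e|.
\end{equation}
We call $e$ \emph{full} if roots span $N_e\otimes\bQ$, and \emph{deficient} otherwise. Up to sign, each cusp has a $W$-translate in $P$. Suppose $e\in P$, and let $y\in e^\perp\setminus\bZ e$ be orthogonal to all roots in $e^\perp$. Then the transvection
\begin{equation}\label{eq:trans}
x\mapsto x+(x\cdot e)y-(x\cdot y)e-\tfrac12y^2(x\cdot e)e
\end{equation}
fixes $e$ and these roots, so it is an element of infinite order in $G$.

From the work of Nikulin and Vinberg we need two statements.
\begin{itemize}
\item[(N1)] For $\ell\ge3$, the group $G$ is finite if and only if $L$ is on a list of $118$ lattices, all of rank at most $19$. See \cite{Nik84} or \cite{ACL} for $\ell=3$, \cite{Vin} for $\ell=4$, and \cite{Nik81} or \cite[\S3]{Nik14} for $\ell\ge5$. In rank three the anisotropic lattices on the list have determinant $12,20,24,36,44$ or $108$. The isotropic ones have determinant $2n^2$ with $n\le12$ and $n\neq11$, and $n=10$ occurs only for $U(10)\oplus A_1$. The list includes
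\begin{gather*}
U(k)\oplus A_1\ (k=1,2,4,7,12),\quad \langle18\rangle\oplus A_1^2,\quad\langle32\rangle\oplus A_1^2,\\
U(k)\oplus A_1^2\ (k\le4),\quad I_{1,6}(2)\simeq U(2)\oplus A_1^5,
\end{gather*}
and $U\oplus R$ for each root lattice $R$ of rank at most three.
\item[(N2)] Suppose that $\ell\ge5$, all cusps are full, and $G$ is infinite. Then $L$ is $\langle2^m\rangle\oplus D_4$, or $\langle6s^2\rangle\oplus A_2^2$ with $s\ge3$ a power of $3$ \cite[Theorems 1 and 2]{Nik14}.
\end{itemize}

Call a prime $p$ \emph{good} if $L\otimes\bZ_p$ contains an isotropic vector of divisibility one, and \emph{bad} otherwise.

\begin{lemm}\label{lemm:primes}
Assume that $\ell\ge3$ and that some $\delta\in L$ has $\delta\cdot L\subset2\bZ$ and $\delta^2\equiv2\pmod4$. Then $\det L$ is even, and the following hold.
\begin{enumerate}
\item An odd prime $p$ is bad if and only if $L/pL$ is anisotropic modulo its radical. The form then has rank at most two modulo $p$.
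\item The prime $2$ is bad if and only if $L=M(2)$ for an integral lattice $M$.
\item If $L$ has a cusp, it has one whose divisibility has only bad prime factors.
\end{enumerate}
\end{lemm}
\begin{proof}
The vector $\delta$ splits off $L\otimes\bZ_2$, so $\det L$ is even. Part (1) is Hensel's lemma. If some product in $L$ is odd, then $\delta^\perp\otimes\bZ_2$ contains an even unimodular plane. That plane represents $-\delta^2$ primitively, which gives (2). Part (3) is weak approximation on the quadric $x^2=0$, applied at the good primes dividing $\det L$.
\end{proof}

Now let $F$ be the variety of lines on a smooth cubic $X$. The Abel--Jacobi map identifies $A(X)$ with $L$, and $h^2$ with the Pl\"ucker class $g$ \cite{BD}. We have $g^2=6$ and $g\cdot H^2(F,\bZ)=2\bZ$. With $\deg x=\frac12g\cdot x$, the intersection form of $X$ is
$$(x,y)_X=\deg x\,\deg y-x\cdot y.$$
The $(-10)$-classes are the vectors of square $-10$ in $g+2L$. The image of the period map is described by the condition
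\begin{equation}\label{eq:smooth}
\text{no root has degree $0$, and no isotropic vector has degree $1$}
\end{equation}
\cite{Has,Laza,Loo}. The function
$$f(x)=(\deg x)^2-\tfrac32x^2$$
is a positive definite integral quadratic form on $L/\bZ g$, and $2f(x)$ is the discriminant of $\bZ h^2+\bZ x\subset A(X)$. Since $f(x)\equiv(\deg x)^2\pmod3$, the pair $(L,g)$ can be recovered from $f$. Moreover,
\begin{equation}\label{eq:f}
\text{if $f(x)\equiv j^2\!\!\pmod 3$, then a vector in $\pm x+\bZ g$ has degree $j$.}
\end{equation}
Thus (\ref{eq:smooth}) says that $f$ represents neither $1$ nor $3$.

\begin{lemm}\label{lemm:exist}
Let $L$ be an even hyperbolic lattice of rank at most seven. Let $\delta\in L$ satisfy $\delta\cdot L\subset2\bZ$ and $\delta^2\in\{6,-10\}$. Then $L=\Pic(F)$ for some $F$ with $\delta\cdot H^2(F,\bZ)=2\bZ$. If $\delta^2=6$ and (\ref{eq:smooth}) holds for $g=\delta$, we may take $(F,g)$ to be a variety of lines.
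\end{lemm}
\begin{proof}
Let $v^2=2$ and adjoin $(\delta+v)/2$ to $L\oplus\bZ v$. The result is even of rank at most eight, so it embeds primitively in the even unimodular lattice of signature $(4,20)$ \cite[1.12.3]{Nik79}. The lattice $v^\perp$ is the $K3^{[2]}$-lattice, and it contains $L$ primitively, with $\delta$ of divisibility two. Now apply surjectivity of the period map \cite{Huy}, or \cite{Laza,Loo} for cubics.
\end{proof}

\section{Cubic fourfolds of discriminant twelve}
\label{sect:twelve}

A smooth cubic $X$ lies in $\cC_{12}$ when there is a $\lambda\in L$ with
$$\deg\lambda=0,\qquad\lambda^2=-4.$$
A cubic scroll $T$ gives such a class, namely $T-h^2$. Put $\tau=g+\lambda$ and $\tau^\vee=g-\lambda$. Both have square $2$. Note also that distinct roots of degree one have nonnegative product, by (\ref{eq:smooth}) applied to their difference.

\begin{lemm}\label{lemm:tau}
The class $\tau$ lies in $P$. The roots of positive degree in $\tau^\perp$ are pairwise orthogonal roots $\pi_1,\dots,\pi_m$ of degree one, and $m\in\{0,1,2,3,4,6\}$. If $m=6$ then $g=3\tau-\sum\pi_i$.
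\end{lemm}
\begin{proof}
Let $r$ be a root of degree $k>0$ with $r\cdot\tau\le0$. Then $j=-r\cdot\lambda\ge2k$. The Cauchy--Schwarz inequality in $g^\perp$ gives $j^2\le8+8k^2/3$. So $(k,j)$ is $(2,4)$, $(1,3)$ or $(1,2)$. In the first case $g-r+\lambda$ is isotropic of degree one, and in the second $r-\lambda$ is. Hence $k=1$ and $r\cdot\tau=0$.

Neither the sum nor the difference of two such roots can be a root, so they are orthogonal. The vector
$$u=g-3\tau+\textstyle\sum\pi_i$$
is orthogonal to $\tau$ and to each $\pi_i$, and $u^2=u\cdot g=2m-12$. Thus $m\le6$, and $u=0$ if $m=6$. If $m=5$, then $u$ would be a further root in $\tau^\perp$.
\end{proof}

Suppose $m=6$. Then $\tau,\pi_1,\dots,\pi_6$ span a lattice $M_\lambda\simeq I_{1,6}(2)$. It is the Picard lattice of a cubic surface with the form doubled, and $g$ is the anticanonical class. It is saturated in $L$. Indeed, an even overlattice would contain $x/2$ for some $x\in E_6\setminus2E_6$ whose $E_6$-norm is divisible by four. We may choose $x$ of norm four, and then $x/2$ is a root of degree zero.

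We say that $X$ is of \emph{Eckardt type} if $L=M_\lambda$. This is the lattice of a very general cubic with an Eckardt point, that is, with a hyperplane section that is a cone \cite{LPZ}.

\begin{theo}\label{theo:twelve}
Let $X\in\cC_{12}$ be a smooth cubic fourfold that is not of Eckardt type. Then there is a $\gamma\in\Bir(F)$ such that no nonzero power of $\gamma$ is regular on any minimal model of $F$.
\end{theo}
\begin{proof}
We must find $\gamma$ such that no nonzero power preserves a chamber of $P$. Suppose that $\gamma$ is hyperbolic and that its two isotropic eigenvectors in $P$ lie strictly on opposite sides of a $(-10)$-wall. Then $\gamma$ has this property, since a closed chamber preserved by a power of $\gamma$ contains both eigenvectors.

\emph{First suppose that $m\le4$ for some $\lambda$.} Write $s_x$ for the reflection in $x$, and put $\iota=-s_\tau\prod s_{\pi_i}$ on $H^2(F,\bZ)$. It is the identity on the span of $\tau$ and the $\pi_i$, and $-1$ on the complement. It fixes $\tau\in P$ and all roots orthogonal to $\tau$, so it preserves $P$. By (T2) it comes from $\Bir(F)$. For $m=0$ this is the action of one of the involutions of \cite{HT}.

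Define $\iota^\vee$ and $u^\vee$ in the same way from $\tau^\vee$, whose roots are the $\pi_i-\lambda$. On the span of $g,\lambda,\pi_1,\dots,\pi_m$ the two involutions act as $s_u$ and $s_{u^\vee}$. On its complement both act as $-1$. Hence
$$\gamma:=\iota\iota^\vee=s_us_{u^\vee},\qquad (u^\vee)^2=u^2,\qquad u\cdot u^\vee=-cu^2,\qquad c=5-m.$$

If $m\le3$, then $u$ and $u^\vee$ span a hyperbolic plane, on which $\gamma$ has eigenvalues $(c\pm\sqrt{c^2-1})^2$. The $(-10)$-class $\rho=g-2\lambda$ satisfies $\rho\cdot u=3u^2$ and $\rho\cdot u^\vee=-u^2$. Its projection to the plane has square $u^2(6c-10)/(c^2-1)<0$. So $\rho^\perp$ separates the eigenvectors.

If $m=4$, then $e=-(u+u^\vee)/2$ is isotropic and fixed by $\gamma$. The $(-10)$-class $\rho=g-2\pi_1$ has $\rho\cdot u=-4$ and $\rho\cdot u^\vee=4$. Therefore $\gamma^j\rho=\rho-4je$. Every orbit of a nonzero power of $\gamma$ in the open positive cone thus meets both sides of $\rho^\perp$.

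\emph{Now suppose that $m=6$ for every $\lambda$.} Since $X$ is not of Eckardt type, $\ell\ge8$. Let $\pi$ be one of the $27$ roots of degree one in some $M_\lambda$, and let $e=g-\pi$. This is a cusp of degree two. It lies in $P$, since otherwise a reflection would lower its degree to one. We claim that it is deficient.

By (\ref{eq:smooth}), the roots in $e^\perp$ have odd degree. Hence the root system of $N_e$ is $A_1^t$, with $t\le\ell-2\le19$. Call its $t$ components \emph{points}. Each point has two lifts of degree one, $r$ and $e-r$. A lattice $M_{\lambda'}$ containing $e$ contains a set $I$ of five points, which we call a \emph{line}; they correspond to the singular fibers of a conic bundle on a cubic surface. Computing in $I_{1,6}$, we find
$$\textstyle\sum_{r\in I}r\equiv g\pmod{2L+\bZ e}.$$
So for distinct lines $I$ and $I'$, half the difference of these sums lies in $N_e$. Its square is $|I\cap I'|-5$. This is even, and it is not $-2$, as that would give a new root. Thus distinct lines share exactly one point.

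Any two points lie on a line. To see this, take lifts $r,r'$ of degree one, and apply Lemma~\ref{lemm:tau} to $\lambda'=r-r'$. We obtain $\tau',\pi'_1,\dots,\pi'_6$ with $\pi_1'=r$, and $M_{\lambda'}$ contains $r$ and $r'$. We have $\pi\cdot\tau'=\pi\cdot\pi'_1=2$. The relation $g=3\tau'-\sum\pi'_i$ then gives $\pi\cdot\pi'_j>0$ for some $j>1$. So $\pi$ has negative product with the degree one root $\tau'-\pi_1'-\pi_j'$, and must equal it. Hence $e\in M_{\lambda'}$.

If some point were off a line $I$, joining it to the points of $I$ would produce $21$ points. So $t=5<\ell-2$, which proves the claim.

Choose $\pi,\pi'\in M_\lambda$ of degree one with $\pi\cdot\pi'=2$. By (\ref{eq:trans}) and (T2), $\Bir(F)$ contains parabolic elements $\phi$ and $\phi'$ fixing $e=g-\pi$ and $e'=g-\pi'$. The $(-10)$-class $\rho=g-2\pi$ has $\rho\cdot e=-4$ and $\rho\cdot e'=4$. For large $N$, the usual ping-pong argument shows that $\gamma=\phi^N\phi'^N$ is hyperbolic, with eigenvectors close to $e$ and $e'$. These are separated by $\rho^\perp$.
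\end{proof}

\section{Finite groups of birational automorphisms}
\label{sect:finite}

\begin{theo}\label{theo:finite}
Let $X$ be a smooth cubic fourfold with variety of lines $F$. Then $\Bir(F)$ is finite if and only if one of the following holds.
\begin{enumerate}
\item $A(X)$ has rank one.
\item $A(X)$ has rank two and discriminant $d$, and $da^2$ equals $2j^2$ or $2j^2+6$ for some integers $a\ne0$ and $j$.
\item $A(X)$ has rank three, and its Gram matrix in some basis starting with $h^2$ is one of
$$\left(\begin{smallmatrix}3&1&1\\1&3&-1\\1&-1&3\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}3&1&1\\1&5&-2\\1&-2&5\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}3&1&1\\1&5&1\\1&1&5\end{smallmatrix}\right),\quad
\left(\begin{smallmatrix}3&0&0\\0&8&4\\0&4&8\end{smallmatrix}\right).$$
\item $X$ is of Eckardt type, so that $A(X)$ has rank seven.
\end{enumerate}
All five lattices in (3) and (4) occur.
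\end{theo}
\begin{proof}
Rank one is clear. In rank two, $G$ is finite exactly when $L$ contains a root or a cusp \cite{Ogu}. By (\ref{eq:f}) this is condition (2).

The lattice $I_{1,6}(2)$ is on the list (N1) and satisfies (\ref{eq:smooth}). So cubics of Eckardt type exist and have finite $\Bir(F)$. Now assume that $\ell\ge3$, that $G$ is finite, and that $X$ is not of Eckardt type. By Theorem~\ref{theo:twelve}, $X\notin\cC_{12}$. Hence $K=g^\perp(-1)$ has minimum at least $6$. Also $|\det L|\ge\frac23\det K$, because $g\cdot L$ is $2\bZ$ or $6\bZ$.

\emph{Rank at least four.} For $\ell\le9$ we use the Hermite constants $\gamma_n^n=2,4,8,\frac{64}3,64,256$, for $n=3,\dots,8$. For $\ell\ge10$ we use that packing density is at most one. This gives $\det K\ge V^2(3/2)^{\ell-1}$, with $V$ the volume of the unit ball in $\bR^{\ell-1}$. The table compares the resulting lower bounds for $|\det L|$ with the largest value on the list (N1).
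{\small
$$\begin{array}{c|cccccccccc}
\ell&4&5&6&7&8&9&10&11\text{--}13&14\text{--}16&17\text{--}19\\ \hline
\text{bound}&72&216&648&1458&2916&4374&278&154&42&6\\
\text{list}&108&128&81&128&256&512&256&128&16&2
\end{array}$$}
So $\ell=4$. The only listed lattice of rank four with $|\det L|>64$ is $U(6)\oplus A_2$. There, a vector whose products are all even has square divisible by four. So this lattice cannot contain $g$.

\emph{Rank three.} The binary form $f$ has discriminant $-\frac32|\det L|$. Write $f=(a,b,c)$ in reduced form, with $0\le b\le a\le c$. It does not represent $1$, $3$, $6$, or any integer $\equiv2\pmod3$.

If $L$ is anisotropic, the discriminant is $\equiv0,1\pmod4$ only for $|\det L|=24$. But then $a\le3$, which is impossible.

So $|\det L|=2n^2$ and $f$ has discriminant $-3n^2$. Thus $a\le n\le12$, and $a\in\{4,7,9,10,12\}$. All cusps are full, so they have divisibility $n$ by (\ref{eq:det}). We make three observations.
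\begin{itemize}
\item If $f$ represents $j^2\neq0$, then (\ref{eq:f}) gives an isotropic vector of degree $j$, so $n\mid2j$. Hence $a\ne9$, and $a=4$ forces $n=4$.
\item If $3\mid n$, then $3$ is bad by Lemma~\ref{lemm:primes}. As $g$ is isotropic modulo $3$, it lies in the radical. So $f$ is divisible by $3$.
\item The lattice $U(10)\oplus A_1$ does not represent $6$ modulo $5$, so $n\ne10$.
\end{itemize}
What remains is $(a,n)=(4,4)$, $(7,7)$, $(7,8)$ or $(12,12)$. The corresponding forms are
$$f=(4,4,4),\quad(7,7,7),\quad(7,2,7),\quad(12,12,12).$$
They give the four Gram matrices, in order.

Conversely, these forms arise from the following pairs, written in the standard bases:
$$\begin{array}{c|cccc}
L&U(4)\oplus A_1&U(7)\oplus A_1&\langle32\rangle\oplus A_1^2&U(12)\oplus A_1\\ \hline
g&(1,1,-1)&(2,2,-5)&(1,-2,-3)&(1,1,-3)
\end{array}$$
These lattices are on the list (N1), and Lemma~\ref{lemm:exist} supplies the cubics.
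\end{proof}

\section{Walls with finite orbits}
\label{sect:orbits}

We return to an arbitrary projective $F$ of $K3^{[2]}$-type, and study the condition
\begin{itemize}
\item[$(*)$] $G$ is infinite, $L$ contains a $(-10)$-class, and every $(-10)$-class whose wall meets the interior of $P$ has finite $G$-orbit.
\end{itemize}
Assume $(*)$ throughout this section, and fix a $(-10)$-class $\rho$ whose wall meets the interior of $P$.

Let $E\subset L$ be the sublattice of vectors with finite $G$-orbit. It contains $\rho$, and a subgroup $G_0\subset G$ of finite index fixes it pointwise. As $G_0$ is infinite, $E$ is negative semidefinite of rank at most $\ell-2$. In particular $\ell\ge3$.

Call $x\in L$ a \emph{mirror} if $s_x\in G$. A mirror either lies in $E$ or is orthogonal to $E$, because $s_x$ preserves $E$. Consider a set of mirrors that is connected under non-orthogonality. Then either all of them lie in $E$, or all of them are orthogonal to $E$.

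\begin{lemm}\label{lemm:deficient}
Let $e\in P$ be a deficient cusp. Then $E\subset e^\perp$, and some root $r\in e^\perp$ has $r\cdot\rho\in\{2,4\}$. Moreover $\ell\ge5$.
\end{lemm}
\begin{proof}
A vector with finite orbit under (\ref{eq:trans}) is orthogonal to $e$ and $y$. So $E$ lies in the rational span of $e$ and the roots in $e^\perp$. Hence one of these roots has $r\cdot\rho>0$. This product is even, and its square is at most $20$. It follows that $r$ and $\rho$ span a definite plane. The roots of $N_e$ therefore have rank at least two, and $\ell-2\ge3$.
\end{proof}

\begin{lemm}\label{lemm:visible}
Let $e$ be a cusp. If some $(-10)$-class $\rho'$ satisfies $0<|\rho'\cdot e|\le2\dv e$, then $e$ is full.
\end{lemm}
\begin{proof}
We may assume $e\in P$ and $H=\rho'\cdot e>0$. The vector $x=\rho'+(10/H)e$ lies in $\rho'^\perp$ and has square $10$. Let $r$ be a root with $k=r\cdot e>0$, so that $H\le2k$. The vector $k\rho'-Hr$ lies in $e^\perp$, so its square is at most zero. This gives
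$$x\cdot r\ge5k/H-H/k>0.$$
Move $x$ slightly inside $\rho'^\perp$, so that it lies on no root wall. Reflections in roots orthogonal to $e$ now carry $x$ into the interior of $P$. They carry $\rho'$ to a class that lies in $E$, by $(*)$, and is not orthogonal to $e$. Apply Lemma~\ref{lemm:deficient}.
\end{proof}

A \emph{vertex} of $P$ is a primitive vector $v\in P\cap L$ of one of two kinds: a full cusp, or a vector of positive square whose complement is rationally spanned by roots. The latter are called \emph{finite}. An \emph{edge} is a two-dimensional face of the cone $P$ through a vertex. It is cut out by $\ell-2$ simple roots. Simple roots are normalized to be nonnegative on $P$.

\begin{lemm}\label{lemm:vertex}
There is a vertex with $v\cdot\rho>0$, and $v\cdot\rho$ is bounded on the set of vertices. Both ends of an edge are vertices.
\end{lemm}
\begin{proof}
By (T3), $P$ is the closed cone generated by a set $S\subset L$ consisting of finitely many $G_0$-orbits. The function $x\cdot\rho$ is bounded on $S$, so the rays of $S$ accumulate only on $\rho^\perp$. Hence each extremal ray of $P$ outside $\rho^\perp$ is a ray of $S$. Such rays exist on both sides of $\rho^\perp$. Those of positive square are finite vertices, and the isotropic ones are full by Lemma~\ref{lemm:deficient}. This proves the first sentence.

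Let $B$ be the binary lattice spanned by an edge. If $B$ is isotropic, its cusps are full and there is nothing to prove. Otherwise $B$ has an isometry of infinite order that extends to $L$. Its powers move the root wall at one end of the edge arbitrarily far in both directions. So the other end is finite as well.
\end{proof}

The next computation will also be used in rank three. Suppose $L=M(2)$, and compute products in $M$. Roots then have square $-1$, and $\rho^2=-5$. An edge is cut out by orthogonal roots $r_1,\dots,r_m$, where $m=\ell-2$, and
$$M=B\oplus\bZ r_1\oplus\dots\oplus\bZ r_m.$$
Attach to each end of the edge a pair $(z,\mu)$ with $z\in B$. At a finite end, $z$ is the remaining simple root and $\mu=1$. At a cusp, $z$ is the cusp and $\mu=2$. Let $(z,\mu)$ and $(z',\mu')$ belong to the two ends, and put $\kappa=z\cdot z'$.

\begin{lemm}\label{lemm:weyl}
Suppose that $\rho\cdot r_i=\beta$ for all $i$, that $\rho\cdot z=\mu\beta$, and that $\rho\cdot z'=\mu'\beta$. Then one of the following holds:
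\begin{itemize}
\item $|\beta|=1$ and $m\ge6$;
\item $m=1$, both ends are cusps, and $(|\beta|,\kappa)$ is $(3,18)$ or $(5,10)$.
\end{itemize}
\end{lemm}
\begin{proof}
Write $\rho=y-\beta\sum r_i$ with $y\in B$. The products of $y$ with $z$ and $z'$ determine $y$. Its square $\nu=m\beta^2-5$ equals
\begin{equation}\label{eq:nu}
\frac{2\beta^2}{\kappa-1},\qquad\frac{4\beta^2(\kappa+1)}{\kappa^2},\qquad\text{or}\qquad\frac{8\beta^2}{\kappa},
\end{equation}
according as the edge has zero, one or two cusps. In particular $\nu>0$.

In the first and third cases $\nu$ divides $8\beta^2$, hence $40$. For $|\beta|>1$ this leaves $(m,|\beta|,\nu)=(1,3,4)$ and $(1,5,20)$. In neither does $\nu$ divide $2\beta^2$, so both belong to the third case.

In the second case $j=2|\beta|/\kappa$ is an integer, and $j^2(m\kappa^2-4\kappa-4)=20$. The solutions are $(j,\kappa,m)=(1,2,8)$ and $(2,1,13)$. Both have $|\beta|=1$.
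\end{proof}

\begin{prop}\label{prop:four}
Condition $(*)$ implies $\ell=3$.
\end{prop}
\begin{proof}
Suppose $\ell\ge4$. Since $G$ is infinite, $L$ is not on the list (N1).

\medskip\noindent\emph{Step 1: All primes are good.}
By the Hasse principle and Lemma~\ref{lemm:primes}, there is a cusp $e$ of divisibility one. For any such cusp write $L=U\oplus N$, with $e,e^*$ the isotropic basis of $U$. The component $y\in N$ of $\rho$ has $y^2\equiv-10\pmod8$. So $y+2e^*+2te$ is a $(-10)$-class for a suitable $t$, and $e$ is full by Lemma~\ref{lemm:visible}. If $\ell\le5$, then $N$ is a root lattice of rank at most three, contrary to (N1). So $\ell\ge6$.

Let $e'$ be any cusp, and put $n=\dv e'$. The lattice $L+\bZ e'/n$ is isomorphic to $U\oplus N_{e'}$. It also equals $U\oplus N^+$ for an overlattice $N^+$ of $N$. So $N_{e'}$ lies in the genus of $N^+$, and has a sublattice $N'$ of finite index in the genus of $N$. By \cite[1.13.3]{Nik79}, $U\oplus N'\simeq L$. By the previous paragraph, roots span $N'\otimes\bQ$. Thus all cusps are full, contrary to (N2).

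\medskip\noindent\emph{Step 2: The prime $2$ is bad.}
Then $L=M(2)$, and we use the notation of Lemma~\ref{lemm:weyl}. The simple roots at a cusp $z$ are the $r_i$ and the $z-r_i$. Consider the vectors
$$r_i-r_j,\qquad z-r_i\ \ (\text{finite end}),\qquad z-r_i-r_j\ \ (\text{cusp}),\qquad i\ne j,$$
for both ends of an edge. They have square $-2$ in $M$. Each of their reflections fixes a vertex and permutes its simple roots, so they are mirrors. They span a hyperplane, so they do not all lie in $E$. We claim that, for a suitable edge, they are all orthogonal to $\rho$.

This is clear when they form a connected set, which is always so for $m\ge3$. Let $m=2$. If $P$ has a finite vertex, take an edge through it. The set is then connected, unless the other end is a cusp and $\kappa=1$. In that case $L=U(2)\oplus A_1^2$, which is on the list.

If all vertices are cusps, then every edge has $\kappa\ge3$, since otherwise $L=U(k)\oplus A_1^2$ with $k=2$ or $4$. The mirrors $z-r_1-r_2$ and $z'-r_1-r_2$ have product $\kappa-2>0$. If they lay in $E$, they would span it rationally, and $\kappa$ would be $3$ or $4$. Then $E$ modulo its radical would be $A_2$ or $A_1$, and would have no vector of square $-5$. So both mirrors are orthogonal to $E$. The same argument for the edge cut out by $r_1$ and $z-r_2$ shows that $r_2-r_1$ is orthogonal to $E$. This proves the claim.

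By Lemma~\ref{lemm:weyl}, $m\ge6$ and $\pm\rho=y-\sum r_i$, with $y^2=m-5$. The cusp
$$e=y-r_1-\dots-r_{m-6}+r_{m-5}$$
has divisibility one in $M$, and $e\cdot\rho=\pm2$. It is full by Lemma~\ref{lemm:visible}. So $M$ is unimodular, and $M\simeq I_{1,m+1}$. This lattice has an edge with one cusp and $\kappa=1$. For that edge (\ref{eq:nu}) gives $m=13$. Then the discriminant group of $L$ needs $15$ generators. But $L$ is primitive in $H^2(F,\bZ)$ with complement of rank $8$, so $9$ generators suffice. This is a contradiction.

\medskip\noindent\emph{Step 3: The prime $2$ is good and an odd prime $p$ is bad.}
The roots at a vertex span a lattice of rank at most two modulo $p$. An irreducible root lattice of rank $k$ has rank at least $k-1$ modulo $p$, with equality only if $p$ divides its determinant. So a root system of rank at least three at a vertex is $A_2\oplus A_1$ or $A_2^2$, and it forces $p=3$. Also, if $3$ is bad then $L$ has rank exactly two modulo $3$, because it represents both $-2$ and $-10$.

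\emph{Suppose $\ell\ge5$.} Then $3$ is the only bad prime, and there is a cusp $e\in P$ whose divisibility $n$ is a power of $3$. We show that any such cusp is full. If not, Lemma~\ref{lemm:deficient} gives a plane $\Pi=\bZ r+\bZ\rho\subset e^\perp$ of determinant $16$ or $4$. Over $\bZ_3$ it splits off, it represents all units, and its complement has all products divisible by $3$. Hence we can modify a vector $x$ with $x\cdot e=n$ by an element of $\Pi$, so that
$$(\rho+2x)^2\equiv-10\pmod n.$$
This congruence holds automatically modulo $8$. Adding $te$ to $x$ changes the square by $8tn$. We obtain a $(-10)$-class having product $2n$ with $e$, contrary to Lemma~\ref{lemm:visible}.

So $N_e$ is $A_2\oplus A_1$ or $A_2^2$, as these have no proper even overlattices. Since $\det L$ is even, it is the former, and $|\det L|=6n^2$. By (\ref{eq:det}), the divisibility of every cusp is then a power of $3$, so all cusps are full. By (N2),
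$$L=\langle6s^2\rangle\oplus A_2^2,\qquad s=3^j\ge3.$$
In particular $P$ has a finite vertex. We return to this case in Step 4.

\emph{Suppose $\ell=4$ and $L$ has cusps.} They are all full, so $|\det L|$ is $4n^2$ or $3n^2$ with $n=\dv e$. Thus $n$ is the same for all cusps, and its prime factors are bad. So $n$ is odd, and $N_e=A_1^2$ since $\det L$ is even. Moreover $n>1$, as there is a bad prime.

Let $r_1,r_2\in e^\perp$ be orthogonal roots. After replacing $r_i$ by $e-r_i$ if necessary, we have $r_i\cdot L\subset2\bZ$, so $L=B\oplus A_1^2$. Each prime dividing $n$ is $\equiv3\pmod4$ and divides the form on $B$. If $n=3$ then $L=U(3)\oplus A_1^2$, which is on the list. So $n\ge7$.

Assume that $P$ has no finite vertex. Choose the cusp $e\in P$ for which $H=e\cdot\rho$ is largest; then $H\ge2n$. Its simple roots are $r_1,e-r_1,r_2,e-r_2$. Let $e_1$ and $e_2$ be the far ends of the edges cut out by $\{r_1,e-r_2\}$ and $\{e-r_1,r_2\}$. The numbers $h_1=e\cdot e_1=r_2\cdot e_1$ and $h_2=e\cdot e_2=r_1\cdot e_2$ are even multiples of $n$. The vectors $z_i=e_i/h_i-\rho/H$ lie in $e^\perp\otimes\bQ$, and
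$$|z_i|^2=\frac{2\,e_i\cdot\rho}{h_iH}+\frac{10}{H^2}\le\frac1n+\frac5{2n^2}<\frac14.$$
But $z_1-z_2$ has products $-1$ and $1$ with $r_1$ and $r_2$, so $|z_1-z_2|^2=1$. This violates the triangle inequality.

\medskip\noindent\emph{Step 4: Finite vertices in the situation of Step 3.}
It remains to treat the case where $\ell\in\{4,5\}$ and $P$ has a finite vertex $v$. Then $3$ is the only bad prime. The root lattice $R$ at $v$ is $A_2\oplus A_1$ with simple roots $a,b;c$, or $A_2^2$ with simple roots $a,b;c,c'$.

The lattice $R$ spans $L/3L$ modulo the radical. So $a-b$ lies in the radical, which means that $\bZ a+\bZ b$ splits off $L$. For $\ell=5$ the second $A_2$ splits off too. For $\ell=4$ the complement of $A_2$ is an even binary lattice of even determinant, so $c$ splits off. Thus
$$L=\bZ v\oplus R,\qquad v^2=2d,\qquad3\mid d.$$
It follows that $G$ is transitive on finite vertices and contains the diagram automorphisms of $R$.

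Replace $\rho$ by an element of the finite set $\pm G\rho$ for which $v\cdot\rho=\alpha v^2$ is largest. It still has square $-10$ and even products with $L$. In each case below, the orbit $Gv$ visibly spans $L\otimes\bQ$, so $\alpha\ge1$.

Let $Z\subset R\otimes\bR$ be the convex hull of the vectors $z$ such that $v-z$ is a positive multiple of some $\gamma v-v$, with $\gamma\in G$. It is invariant under diagram automorphisms. It contains $z$ whenever $v-z$ is a mirror. For $z\in Z$ we have $v\cdot\rho\le z\cdot\rho$. The component of $\rho$ in $R$ has norm $\alpha^2v^2+10$, so Cauchy--Schwarz gives
\begin{equation}\label{eq:far}
\alpha^2v^2\left(\frac{v^2}{|z|^2}-1\right)\le10\qquad\text{for }z\in Z.
\end{equation}

If the edge from $v$ in the plane of $v$ and $a+2b$ has a second finite end, that end is
\begin{equation}\label{eq:edge}
p'v-q'(a+2b),\qquad d(p'^2-1)=3q'^2,\qquad p'\ge2.
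\end{equation}
When $d=3s^2$ this equation has no solution, and the edge ends at the cusp $e=v-s(a+2b)$.

Let $\ell=5$. The vector $e-2c-c'$ has square $-6$ and all products divisible by $3$. Its reflection exchanges the simple roots $c$ and $e-c-c'$ at $e$, so it is a mirror. Averaging over diagram automorphisms gives
$$z=\tfrac34(s+1)(a+b+c+c')\in Z,\qquad|z|^2\le4s^2=\tfrac23v^2.$$
Then (\ref{eq:far}) gives $v^2\le20$, whereas $v^2\ge54$.

Let $\ell=4$. No cusp has $N_e=A_2$, so $d$ is not a square. The edge cut out by $a$ and $b$ thus ends at a finite vertex. Since this vertex splits off $L$, it has the form $pv-dqc$ with $p^2-dq^2=1$ and $q>0$. This gives
$$z_1=tc\in Z,\qquad t^2=d\,\frac{p+1}{p-1}.$$

Suppose $L$ has cusps. Then $12d=4n^2$ with $n\ge9$ a power of $3$, so $d=3s^2$ with $s\ge3$ odd. The vector $e-a-c$ has square $-4$ and even products. Its reflection exchanges $a$ with $e-c$, and $c$ with $e-a$, so it is a mirror. Averaging gives $z_2=\frac12(3s+1)(a+b)+c\in Z$. As $p\ge6$, we have $t\le2.05s$. So $z=(z_1+z_2)/2$ satisfies
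$$|z|^2\le2\left(\tfrac56s\right)^2+2\left(\tfrac65s\right)^2<\tfrac34v^2.$$
Then (\ref{eq:far}) gives $v^2<30$, whereas $v^2\ge54$.

Suppose finally that $L$ has no cusps. Then $d/3$ is not a square either, so $d=6$, $d=15$ or $d\ge18$. Averaging (\ref{eq:edge}) gives $z_2=\frac{3q'}{2(p'-1)}(a+b)\in Z$, which is orthogonal to $z_1$. Apply (\ref{eq:far}) to the shortest vector on the segment from $z_1$ to $z_2$:
$$d\alpha^2\left(\frac{p-1}{p+1}+\frac43\cdot\frac{p'-1}{p'+1}-1\right)\le5.$$
Here $p'\ge3$, because $d$ is not a square. For $d\ge18$ we have $p\ge5$, and the left side is at least $6$. For $d=15$ we have $p,p'\ge4$, and it is again at least $6$. For $d=6$ we have $p\ge5$, which forces $\alpha=1$. Then $\rho=v+y+kc$ with $y\in2A_2$ and $|y|^2+2k^2=22$. Since $8$ divides $|y|^2$, we get $k^2\equiv3\pmod4$. This last contradiction completes the proof.
\end{proof}

\section{Lattices of rank three}
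\label{sect:three}

\begin{prop}\label{prop:three}
If $(*)$ holds, then $L$ is $U(11)\oplus A_1$ or $U(20)\oplus A_1$.
\end{prop}
\begin{proof}
We have $\ell=3$ and $E=\bZ\rho$. View $P$ as a polygon in the hyperbolic plane. The group $G_0$ contains a translation along the line $\rho^\perp$, so this whole line lies in the interior of $P$. Every $(-10)$-class is $W$-equivalent to $\pm\rho$. Hence no $(-10)$-wall crosses a root wall.

By Lemma~\ref{lemm:vertex}, the boundary of $P$ on the side $x\cdot\rho>0$ is a periodic chain of edges. It runs from one end of $\rho^\perp$ to the other. So an isometry of $L\otimes\bR$ preserving the chain fixes $\rho$. To each simple root $r$ of the chain attach the integer $k=\frac12r\cdot\rho\ge3$. Denote the neighbors of $r$ by $r',r''$, and their integers by $k',k''$.

By Lemma~\ref{lemm:deficient} all cusps are full. If there are any, they share one divisibility $n$, with $|\det L|=2n^2$, and the primes dividing $n$ are bad. If $r$ and $r''$ meet at a cusp $e$, then $e=r+r''$ and $e\cdot\rho=2(k+k'')$.

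The projection $\rho+kr$ of $\rho$ to $r^\perp$ has square $2(k^2-5)$. Computing this square from the two ends of the edge gives the following formulas. If the ends are cusps $e$ and $e'$, and $N=e\cdot e'$, then
\begin{equation}\label{eq:cc}
N(k^2-5)=4(k+k')(k+k'').
\end{equation}
Suppose one end is a cusp $e$, and at the other end $r\cdot r'=\epsilon\in\{0,1\}$. Put $m=e\cdot r'$ and $\sigma=e\cdot\rho/m$. Then
\begin{equation}\label{eq:fc}
k^2-5=\sigma\left(2k'+\epsilon k+\tfrac14(4-\epsilon)\sigma\right).
\end{equation}
Finally, suppose $r\cdot r'=r\cdot r''=1$ and $k',k''\le k$. The vectors $r'+r/2$ and $r''+r/2$ have square $-3/2$, and products at most $3k$ with $\rho+kr$. It follows that
\begin{equation}\label{eq:ff}
r'\cdot r''\le10+45/(k^2-5),
\end{equation}
with equality if $k=k'=k''$.

If $L$ is not of the form $M(2)$, then no two roots are orthogonal. Indeed, in that case $|\det L|=2D$ with $D$ odd, and the radical of $L/2L$ is $\{0,\rho\}$. If $r\cdot r'=0$, then one of $r,r',r+r'$ lies in the radical. Comparing squares modulo $8$, we may assume $r\equiv\rho\pmod{2L}$. Then $r+2r'$ is a $(-10)$-class whose wall crosses $r^\perp$, which is impossible.

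\medskip\noindent\emph{Case 1: $L=M(2)$, and either $L$ has no cusps or $4\mid n$.}
Adjacent edges $r,r'$ are exchanged by the reflection in $r-r'$, which is integral. So $k$ is constant along the chain. By Lemma~\ref{lemm:weyl} the ends are cusps, and $(k,\kappa)$ is $(3,18)$ or $(5,10)$.

In the first case $M$ contains $\langle4\rangle\oplus\langle-1\rangle$, so $3$ is good. But $3\mid\kappa$ forces $3\mid\det B$, so $3\mid n$. This is a contradiction. In the second case $B$ contains $U(10)$, and $|\det B|=n^2/4$ is divisible by $2$ and $5$. So $B=U(10)$, and $L=U(20)\oplus A_1$.

\medskip\noindent\emph{Case 2: $L\ne M(2)$ and $L$ has no cusps.}
All adjacent roots have product one. The lattice $L$ is anisotropic over $\bQ$, but isotropic over $\bR$ and $\bQ_2$. By Hilbert reciprocity, $D$ has two distinct prime factors.

Take $r$ with $k$ largest, and put $x=r'\cdot r''$. If $k=3$, then equality holds in (\ref{eq:ff}) and $x$ is not an integer. So $k\ge4$ and $x\le14$. The determinant of $r',r,r''$ is $2(x-1)(x+2)$, and this is $2D$ times a square. The only possibility is $x=13$ and $D=45$, which forces $k=4$. The determinant of $\rho,r,r'$ is
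\begin{equation}\label{eq:vertex}
2\left(4(k^2+kk'+k'^2)-15\right).
\end{equation}
For $k=4$ and $k'\in\{3,4\}$ this is not divisible by $5$, a contradiction.

\medskip\noindent\emph{Case 3: $L$ has cusps, $4\nmid n$, and $P$ has no finite vertex.}
The number $N$ attached to an edge $r$ depends only on the lattices $r^\perp\otimes\bZ_p$. Its odd part is independent of $r$, by Witt cancellation. Consider the two edges $r$ and $e-r$ at a cusp $e$.

If $n$ is odd, we may label them so that $L\otimes\bZ_2=U\oplus\bZ_2r$. The $2$-parts of their numbers $N$ are then $1$ and $4$. If $n$ is even, then $M\otimes\bZ_2$ is unimodular, and one of the two roots has even complement while the other has odd complement. The $2$-parts are then $2$ and $4$.

So along the chain the numbers alternate between $N$ and $4N$, or between $N$ and $2N$. One edge and these numbers determine the chain. Hence the chain is preserved by the reflection of $L\otimes\bQ$ that exchanges the two cusps of any edge. These reflections fix $\rho$, so the integers attached to the edges alternate between two values $k,k'$. By (\ref{eq:cc}),
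$$k^2-5=4(k'^2-5)\qquad\text{or}\qquad k^2-5=2(k'^2-5).$$
The second equation has no solution modulo $25$. The first gives $(k,k')=(7,4)$, and then $N=11$. The corresponding root splits off $L$, and its complement is $U(11)$.

\medskip\noindent\emph{Case 4: $L$ has cusps, $4\nmid n$, and $P$ has a finite vertex.}
The root lattice $R$ at a finite vertex is $A_1^2$ if $n$ is even, and $A_2$ if $n$ is odd. Let $p$ be odd, with $p^b\,\|\,n$ and $b\ge1$. Then $L$ has rank exactly two modulo $p$, so
$$L\otimes\bZ_p=\Pi\oplus\langle up^{2b}\rangle,$$
with $\Pi$ unimodular and anisotropic, and $u$ a unit. No vector has a square of valuation one. So $p\ne5$, and $p\ne3$ if $R=A_2$. Hence $\Pi\simeq R\otimes\bZ_p$. This means that $p\equiv3\pmod4$ if $n$ is even, and $p\equiv2\pmod3$ if $n$ is odd. Also, $p^{2b}$ divides the product of any two cusps.

The values $n=1,2,6$ give lattices on the list (N1). So either $n$ is even and $n\ge14$, or $n$ is odd and $n=11$ or $n\ge17$. In all cases the product of two distinct cusps of $P$ is at least $49$.

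No edge has two finite ends. Otherwise $x^2-4$ or $(x-1)(x+2)$, with $x=r'\cdot r''$, would be a nonzero square divisible by $n^2$.

Take $r$ with $k$ largest. If both ends were cusps, (\ref{eq:cc}) would give $N\le36$. So (\ref{eq:fc}) applies, with $n\mid m$ and $\sigma\le4k/m$. Since $n$ divides $2(k+k'')$, we have $k\ge4$ for $n$ even and $k\ge6$ for $n$ odd. For $n$ even, (\ref{eq:fc}) gives $k^2-5\le\frac{32}{49}k^2$, so $k\le3$. For $n$ odd and $m\ge17$, it gives $k^2-5\le\frac{216}{289}k^2$, so $k\le4$. Both are impossible.

There remains $m=n=11$. Then $r,r',e$ form a basis of $L$. By (\ref{eq:vertex}), $4(k^2+kk'+k'^2)-15=121t^2$ with $t$ odd. As $34$ is not of the form $k^2+kk'+k'^2$, we have $t\ge3$, and so $k\ge10$. Formula (\ref{eq:fc}) for $r$ gives
$$88kk'\ge65k^2-605,\qquad\text{so}\qquad k'>\tfrac23k.$$
The edge $r'$ ends at the cusp $e'=3e+11(r'-r)$, and $e'\cdot r=33$. Formula (\ref{eq:fc}) for $r'$, with $\sigma\le4k/33$, gives
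$$k'^2\le5+\tfrac{136}{363}k^2<\tfrac49k^2.$$
These two inequalities are incompatible.
\end{proof}

\begin{prop}\label{prop:examples}
Let $N$ be $11$ or $20$. There is a fourfold $F$ with $L=U(N)\oplus A_1$ that admits a flop. Every such $F$ has infinite $\Bir(F)$ and exactly two minimal models.
\end{prop}
\begin{proof}
Let $e,e',r$ be the standard basis. Put $\rho=2e+2e'-7r$ if $N=11$, and $\rho=e+e'-5r$ if $N=20$. Lemma~\ref{lemm:exist} gives the existence of $F$.

The coefficient of $r$ has square $\equiv1\pmod N$ in any root, and square $\equiv5\pmod N$ in any vector $\rho'$ of square $-10$. So any two roots satisfy $(r_1\cdot r_2)^2\equiv4\pmod N$, and root walls do not cross each other. Likewise $r_1\cdot\rho'\equiv\pm3\pmod{11}$ if $N=11$, and $r_1\cdot\rho'\equiv10\pmod{20}$ if $N=20$. So the wall of a $(-10)$-class, or of $\rho$, crosses no root wall.

We may take $P$ to be the chamber adjacent to $r^\perp$ on which $r$ is nonnegative. The line $r^\perp$ is one of a chain of edges whose vertices are all full cusps. The chain is invariant under two reflections of $L\otimes\bQ$ that fix $\rho$. The first is the reflection in $e-e'$. For $N=20$, the second is the integral reflection in $e-2r$. For $N=11$, it exchanges the cusps $e$ and $11e+4e'-22r$ of the edge $e-r$, as in Case 3 above. So the chain runs from one end of $\rho^\perp$ to the other, and $\rho^\perp$ lies in $P$.

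There is an isometry of $L$ preserving the positive cone and sending $\rho$ to $-\rho$. For $N=20$ it is the reflection in $\rho$. For $N=11$ it is the half-turn about $3e+4e'-11r$. It preserves $P$, so $P$ is the strip between two such chains. As $P$ has infinitely many edges, $G$ is infinite by (T3).

A $(-10)$-wall meeting the interior of $P$ crosses no edge. It cannot end at a cusp of $P$, because $A_1$ does not represent $-10$. So it joins the two ends of the strip, and equals $\rho^\perp$.
\end{proof}

The Hilbert square of a K3 surface with Picard lattice $U(11)$ is an example, since there $\rho\equiv r\pmod{2L}$ is a $(-10)$-class.

\section{Infinite sequences of flops}
\label{sect:flops}

By an \emph{infinite periodic sequence of flops} on $F$ we mean a sequence of Mukai flops
$$\cdots\dashrightarrow F_{-1}\dashrightarrow F_0=F\dashrightarrow F_1\dashrightarrow F_2\dashrightarrow\cdots$$
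with two properties. It contains infinitely many distinct minimal models. Moreover, for some $N>0$, one birational automorphism of $F$ induces isomorphisms $F_i\simeq F_{i+N}$ for all $i$.

\begin{theo}\label{theo:fourfolds}
Let $F$ be a projective fourfold of $K3^{[2]}$-type that admits a flop and has infinite $\Bir(F)$. If $\Pic(F)$ is $U(11)\oplus\langle-2\rangle$ or $U(20)\oplus\langle-2\rangle$, then $F$ has exactly two minimal models; both cases occur. Otherwise $F$ admits an infinite periodic sequence of flops.
\end{theo}
\begin{proof}
The first assertion is Proposition~\ref{prop:examples}. In the remaining cases $(*)$ fails, by Propositions~\ref{prop:four} and \ref{prop:three}. So some $(-10)$-class $\rho$ has infinite orbit and a wall meeting the interior of $P$.

The elements of $\Bir(F)$ acting trivially on $L/3L$ form a subgroup of finite index. Hence one of them, say $\gamma$, moves $\rho$. No root of unity other than $1$ is an eigenvalue of $\gamma$, so $\rho$ has infinite orbit under $\gamma$. Take two chambers adjacent along $\rho^\perp$. At least one of them, say $C$, also has infinite orbit under $\gamma$.

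Choose a general path in the interior of $P$ from an ample class $x$ to $\gamma x$, passing through $C$. Its translates under $\gamma$ join up to form an infinite path. By (T1), the chambers along this path give the required sequence.
\end{proof}

For varieties of lines we obtain a complete answer.

\begin{theo}\label{theo:main}
Let $X$ be any smooth cubic fourfold, and $F$ its variety of lines. The following are equivalent.
\begin{enumerate}
\item $F$ admits an infinite periodic sequence of flops.
\item $F$ has infinitely many minimal models.
\item $F$ admits a flop and $\Bir(F)$ is infinite.
\item $X$ is not among the cubics listed in Theorem~\ref{theo:finite}, and there are $z\in A(X)$ and $j\in\bZ$ with
$$3(z,z)_X-(\deg z)^2=2j^2+2j+8.$$
\end{enumerate}
In particular, these conditions hold for every $X\in\cC_{12}$ that is not of Eckardt type.
\end{theo}
\begin{proof}
Clearly (1) implies (2). Since there are finitely many models up to isomorphism \cite{MY}, (2) implies (3). The lattices $U(11)\oplus\langle-2\rangle$ and $U(20)\oplus\langle-2\rangle$ do not represent $6$, as one sees modulo $11$ and modulo $5$. So (3) implies (1) by Theorem~\ref{theo:fourfolds}.

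Let $z$ have degree $j+2$. Then $g-2z$ has square $-10$ exactly when $f(z)=j^2+j+4$. This number is $\equiv(j+2)^2\pmod3$. So by (\ref{eq:f}), $F$ admits a flop if and only if $f$ represents some $j^2+j+4$. Together with Theorem~\ref{theo:finite}, this shows that (3) and (4) are equivalent.

Finally, $X\in\cC_{12}$ gives the displayed equation with $j=1$, and Theorem~\ref{theo:twelve} shows that $\Bir(F)$ is infinite outside Eckardt type.
\end{proof}

\begin{rema}
The sequence of Hassett and Tschinkel is the case $j=1$, $\ell=2$. On $\cC_{12}$, Theorem~\ref{theo:twelve} says more than condition (1): the automorphism can be chosen so that every chamber has infinite orbit. We do not assert this for other discriminants.
\end{rema}

\end{document}
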